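\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks[3]
\newcommand{\la}[1]{\lambda^{(#1)}}
\newcommand{\el}[1]{\ell^{(#1)}}
\newcommand{\mm}[1]{\mu^{(#1)}}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}

\begin{center}
{\large\textbf{Correlator correspondences and structure constants\\ of large $\mathcal{N}=4$ super Liouville theory}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We evaluate the Coulomb integrals of large $\mathcal{N}=4$ super Liouville theory on the sphere, for arbitrary levels of the two $SU(2)$ R-symmetries. We first show that a Virasoro correlator of three generic and $2m$ degenerate fields is the Fourier transform of a product of powers of four Hankel determinants. With this formula, the integrals for $N$ Neveu--Schwarz primaries, three of which may carry R-spins, are reduced to an integral transform of ordinary Liouville correlators. A single transform covers all orders in the interaction beyond those reached by the coset correspondence of Creutzig and Hikida. For $N=3$ we obtain a closed expression, the DOZZ formula times one integral of three hypergeometric functions, whose residues are the Coulomb integrals of every order and for all spins. It obeys a reflection relation and yields a diagonal two-point function. Its identification with the structure constant away from the poles rests on the usual continuation in the number of screening charges.
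\end{abstract}

\tableofcontents

\section{Introduction and summary}

We study correlation functions of large $\mathcal{N}=4$ super Liouville theory, with the aim of computing them explicitly. The theory is relevant, for instance, to long strings on AdS$_3\times$S$^3\times$S$^3\times$S$^1$ \cite{EG}. Creutzig and Hikida \cite{CH} related its correlators to those of a coset $Y(k_1,k_2)/SL(2)_{k_1+k_2}$, whose symmetry algebra had been identified in \cite{CGL}. They applied the reduction method of \cite{RT,Ribault,HS} after dropping the interaction of the $SL(2)$ model that represents the denominator. An $N$-point function with $s\geq0$ units of spectral flow then gives the term with $N-2-s$ insertions of the super Liouville interaction. Higher orders are not reached in this way, and neither side of the correspondence was evaluated. For three Neveu--Schwarz (NS) primaries, only the free term is accessible.

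More is known with less supersymmetry. The structure constants of Liouville theory are given by the DOZZ formula \cite{DO,ZZ}, and those of the $\mathcal{N}=1$ theory were found in \cite{RS,Pog}. The $\mathcal{N}=2$ theory was treated in \cite{Hosomichi} and recently in \cite{MZ,Tu} with the help of its coset description. Closest to our problem is the theory of three bosons with a $\mathfrak{d}(2,1;\alpha)$-structure \cite{Fateev,FS}, which remains when the R-symmetry currents are removed \cite{CGL,CH}. Bershtein, Fateev and Litvinov \cite{BFL} computed its reflection amplitudes and the special three-point functions that belong to parafermionic Liouville theory. They left the general three-point function open. We know of no published formula for the large $\mathcal{N}=4$ theory.

In this paper, we first express the Virasoro correlator of three generic fields and an even number $n$ of degenerate fields by Hankel determinants, see \eqref{hankel}. This is in effect an integral over $n$ complex variables, while the known representation \cite{FL} has $n(n+1)/2$. We next derive the correspondence \eqref{corr}. It reduces the Coulomb integrals with more than $N-2$ insertions to Liouville correlators, and it holds when at most three of the $N$ operators carry R-spins.

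We then turn to three-point functions. Let $\kappa_1-1$ and $\kappa_2-1$ be the levels of the R-symmetry, and set $b^2=1/\kappa_1+1/\kappa_2$. For three NS primaries with momenta $\alpha_\nu$ and arbitrary spins, consider
\begin{align}
C=M\,C_L(\alpha_1+b,\alpha_2+b,\alpha_3+b)\int\frac{d^2\xi}{\pi}\,|\xi|^{1/\kappa_1}|1-\xi|^{1/\kappa_2}\prod_{\nu=1}^3\mathcal{F}_\nu(\xi)\,. \label{main}
\end{align}
Here $C_L$ is the DOZZ formula with coupling $b$, the constant $M$ and the cosmological constant are given in \eqref{M}, and $\mathcal{F}_\nu$ is the single-valued hypergeometric function \eqref{CG}. Our main result is that \emph{the residues of $C$ are the Coulomb integrals of the large $\mathcal{N}=4$ theory at every order}. The integral in \eqref{main} converges absolutely on the continuous unitary spectrum.

The identities for Coulomb integrals are derived with the standard definition of such integrals by continuation in their exponents. That \eqref{main} is also the structure constant away from its poles is a proposal, of the same kind as the original one in \cite{DO,ZZ}. We support it by a reflection relation, by the two-point limit and by a formal coset computation, but we do not prove crossing symmetry. Ramond fields and superdescendants are not considered.

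\subsection{Organization of the paper}

Section \ref{sec:theory} introduces the theory and writes its Coulomb integrals in terms of Virasoro correlators. In section \ref{sec:hankel} we derive the Hankel representation of these correlators. Section \ref{sec:corr} contains the correspondence for $N$-point functions and its coset interpretation, and section \ref{sec:three} deals with \eqref{main}. Standard formulas are collected in appendix \ref{app:formulas}, and convergence is discussed in appendix \ref{app:conv}.

\section{Large $\mathcal{N}=4$ super Liouville theory}
\label{sec:theory}

In this section we fix the theory and the integrals to be computed. We use the notation
\begin{align}
[x]=|x|^2\,,\quad dx=\frac{d\,\mathrm{Re}\,x\;d\,\mathrm{Im}\,x}{\pi}=\frac{d^2x}{\pi}\,,\quad \chi(x)=e^{x-\bar x}\,,\quad\gamma(x)=\frac{\Gamma(x)}{\Gamma(1-x)}\,,
\end{align}
and $\Delta(x)=\prod_{i<j}(x_i-x_j)$. Products of powers of polynomials are regarded as meromorphic families of distributions \cite{Atiyah}, which have no contact terms for generic exponents. For a scale invariant measure, division by $\vol=\int d\tau/[\tau]$ means that one variable is set to one.

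\subsection{Action and vertex operators}

The theory consists of two $SU(2)$ Wess--Zumino--Novikov--Witten (WZNW) models with fields $g_i$ and levels $\kappa_i-2$, four fermions $\psi^{ac}$ in the bifundamental representation, and a boson $\phi$. The boson satisfies $\phi(z)\phi(0)\sim-\ln|z|$ and has background charge $Q=b^{-1}-b$. The interaction is
\begin{align}
S_{\rm int}=\zeta\int d^2y\,\mathcal{O}\,e^{b\phi}\,,\quad \mathcal{O}\propto\psi^{ac}\bar\psi^{\bar a\bar c}(g_1)_{a\bar a}(g_2)_{c\bar c}\,,\quad b^2=\frac1{\kappa_1}+\frac1{\kappa_2}\,,
\end{align}
where $\mathcal{O}$ has a unit two-point function. The central charge is $6/b^2-3$. If the WZNW models are written in Wakimoto form, this is the free field realization \cite{IMP} used in subsection 6.3 of \cite{CH}, with $k_i=1-1/\kappa_i$. As in that paper, the levels are generic and WZNW correlators are defined by free field integrals. Integer levels are reached as limits.

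The NS primaries and their weights are
\begin{align}
V=e^{2\alpha\phi}\,\Phi_{\el1}[g_1]\,\Phi_{\el2}[g_2]\,,\quad h=\alpha(Q-\alpha)+\sum_{i=1}^2\frac{\el i(\el i+1)}{\kappa_i}\,,
\end{align}
with $2\el i\in\mathbb{Z}_{\geq0}$. It is convenient to label the three sectors uniformly by
\begin{align}
\begin{aligned}
&t_i=-1-\frac1{\kappa_i}\,,\quad \la i=(2\el i+1)(1+t_i)\qquad(i=1,2)\,,\\
&t_3=b^2\,,\quad\la3=b(Q-2\alpha)\,.
\end{aligned} \label{labels}
\end{align}
Notice that $t_1+t_2+t_3=-2$.

\subsection{Coulomb integrals}

We consider $N$ operators $V_\nu(z_\nu)$, of which only the first three may have non-zero spins. We take $N$ odd, since one operator can be removed by setting $\alpha_N=0$. By a M\"obius transformation we set $|z_{12}|=|z_{23}|=|z_{13}|=1$. Correlators are always divided by the two WZNW three-point functions $\langle\Phi_{\el i_1}\Phi_{\el i_2}\Phi_{\el i_3}\rangle$, which are known and which we assume to be non-zero.

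Terms of odd order in $\zeta$ vanish because of the fermions. The zero mode of $\phi$ produces poles at
\begin{align}
\sum_{\nu=1}^N\alpha_\nu=Q-mb\,,\qquad m=0,1,2,\ldots\,. \label{pole}
\end{align}
With the normalization of \cite{ZZ}, the residues are the free correlators
\begin{align}
I_m=\frac{\zeta^n}{n!}\int\prod_{j=1}^nd^2y_j\Big\langle\prod_{j=1}^n\mathcal{O}e^{b\phi}(y_j)\prod_{\nu=1}^NV_\nu(z_\nu)\Big\rangle_0\,,\qquad n=2m\,. \label{Im}
\end{align}

Non-abelian bosonization turns the fermions into two $SU(2)_1$ models. Then $\mathcal{O}=\sigma_1\sigma_2$, where $\sigma_i$ is the normalized singlet in the product of the spin $1/2$ fields of $SU(2)_{\kappa_i-2}$ and $SU(2)_1$. We decompose this product into the diagonal $SU(2)_{\kappa_i-1}$ and a Virasoro algebra \cite{GKO}, see \cite{HR} for generic levels. With $t=t_i$, the Virasoro central charge and weights are
\begin{align}
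c=13+6t+\frac6t\,,\qquad h(\lambda)=\frac{(1+t)^2-\lambda^2}{4t}\,.
\end{align}
The field $\sigma_i$ is the degenerate primary with $\lambda=1+2t$. The field $\Phi_{\el i}$ is the product of a diagonal primary and the Virasoro primary $W$ with $\lambda=\la i$. The diagonal three-point block is unique, and it cancels in the normalized correlator. What remains is
\begin{align}
R_n(y)=\frac{\langle\sigma(y_1)\cdots\sigma(y_n)W_1(z_1)W_2(z_2)W_3(z_3)\rangle}{\langle W_1(z_1)W_2(z_2)W_3(z_3)\rangle}\,. \label{R}
\end{align}
Denoting the two copies by $R_n^{(1)}$ and $R^{(2)}_n$, we have
\begin{align}
I_m=\frac{(\pi\zeta)^n}{n!}\prod_{\nu<\nu'}[z_{\nu\nu'}]^{-2\alpha_\nu\alpha_{\nu'}}\int dy\,R^{(1)}_n(y)R^{(2)}_n(y)\,[\Delta(y)]^{-t_3/2}\prod_{j,\nu}[y_j-z_\nu]^{-b\alpha_\nu}\,. \label{ImR}
\end{align}
Each $R_n$ is a sum over many conformal blocks, which is the main obstacle to evaluating this integral.

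\section{Degenerate correlators from Hankel determinants}
\label{sec:hankel}

In this section we compute \eqref{R}. We first treat $t,\lambda_1,\lambda_2,\lambda_3$ as generic. The $W_\nu$ are then Liouville primaries at coupling $\beta=t^{-1/2}$ with momenta $\beta(1+t-\lambda_\nu)/2$, and $\sigma$ is the normalized field $V_{-1/2\beta}$. The values \eqref{labels} are restored in subsection \ref{sec:deg}.

Let $\mu(x)$ be a polynomial of degree at most $n=2m$. Let $c$ be a linear functional on such polynomials, with coordinates $c(x^j)$. For $\nu=1,2,3$ we set $p_\nu(x)=(x-z_1)(x-z_2)(x-z_3)/(x-z_\nu)$ and define
\begin{align}
&H_0(c)=\det\big(c(x^{j+k})\big)_{j,k=0}^{m}\,,\qquad H_\nu(c)=\det\big(c(p_\nu x^{j+k})\big)_{j,k=0}^{m-1}\,,\\
&e_0=\frac{t-1-\Lambda}{2}\,,\qquad e_\nu=\frac{\Lambda-1-t}{2}-\lambda_\nu\,,\qquad\Lambda=\lambda_1+\lambda_2+\lambda_3\,.
\end{align}
An empty determinant equals one, and the four exponents add up to $-2-t$. We introduce
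\begin{align}
Z_n(c)=[H_0]^{e_0}\prod_{\nu=1}^3[H_\nu]^{e_\nu}\,,\qquad F_n(\mu)=\frac1{\gamma(1+e_0)}\int dc\,\chi(c(\mu))\,Z_n(c)\,. \label{ZF}
\end{align}
The function $F_n$ is homogeneous of degree $d=(\Lambda-1+(n-1)t)/2$ in both $\mu$ and $\bar\mu$. We shall show that
\begin{align}
R_n(y)=\rho^m\,[\Delta(y)]^{-t/2}\prod_{j=1}^n\prod_{\nu=1}^3[y_j-z_\nu]^{(1+t-\lambda_\nu)/2}\,F_n(\mu_y)\,,\qquad\rho=\frac{\gamma(2+2t)}{\gamma(1+t)}\,, \label{hankel}
\end{align}
where $\mu_y(x)=\prod_j(x-y_j)$. For $n=0$ this follows from \eqref{fourier}.

\subsection{Two sets of coordinates}

We write $c=\sum_{i=1}^Aw_i\delta_{x_i}$, where $\delta_x$ is evaluation at $x$. We set $\Pi(x)=\prod_i(x-x_i)$ and $v_i=1/(w_i\Pi'(x_i)^2)$. The basic identity is
\begin{align}
\det\Big(\sum_iw_ix_i^{j+k}\Big)_{j,k=0}^{B-1}=\Delta(x)^2\prod_iw_i\;\det\Big(\sum_iv_ix_i^{j+k}\Big)_{j,k=0}^{A-B-1}\,, \label{dual}
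\end{align}
which is familiar from orthogonal polynomials on a finite set \cite{Borodin}. Indeed, by the Cauchy--Binet formula the left hand side is the sum of $\Delta(x_S)^2\prod_{i\in S}w_i$ over subsets $S$ of size $B$. Moreover, $\Delta(x_S)^2=\Delta(x)^2\Delta(x_{S^c})^2/\prod_{i\in S^c}\Pi'(x_i)^2$.

For the first set of coordinates we take
\begin{align}
\{x_i\}=\{u_1,\ldots,u_r,z_1,\ldots,z_N\}\,,\qquad 2r+N=n+1\,,
\end{align}
and write $U(x)=\prod_a(x-u_a)$ and $p(x)=\prod_{\nu=1}^N(x-z_\nu)$. For generic $c$, Gaussian quadrature for the $2r$ moments $c(p\,x^j)$ fixes $(u_a,w_a)$ up to ordering, and the $w_\nu$ are then unique. The Jacobian is the confluent Vandermonde determinant $\Delta(u)^4\Delta(z)\prod_aw_a\,p(u_a)^2$. Since $\prod_i[\Pi'(x_i)]=[\Delta(x)]^2$, the measure is
\begin{align}
dc=\frac{du\,dv}{r!}\,[\Delta(z)]\,[\Delta(x)]^{-4}\prod_{a=1}^r[v_a]^{-3}\prod_{\nu=1}^N[v_\nu]^{-2}\,. \label{dc}
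\end{align}

Let $\tilde c=\sum_iv_i\delta_{x_i}$, regarded as a functional on polynomials of degree at most $N-3$. Let $X=[\Delta(x)]^{-2}\prod_i[v_i]^{-1}$. We apply \eqref{dual} to all the points for $H_0$. For $H_3$ we apply it to the weights $w_ip_3(x_i)$ on the points other than $z_1,z_2$. This gives
\begin{align}
[H_0(c)]=X[H_0(\tilde c)]\,,\qquad[H_3(c)]=X\,[v_1\Pi'(z_1)\,v_2\Pi'(z_2)]\,[H_3(\tilde c)]\,,
\end{align}
where $v_1,v_2$ belong to $z_1,z_2$, and similarly for $H_1,H_2$. Using $e_2+e_3=\lambda_1-1-t$ and its permutations, we find
\begin{align}
Z_n(c)=X^{-2-t}\prod_{\nu=1}^N[v_\nu\Pi'(z_\nu)]^{\lambda_\nu-1-t}\;Z_{N-3}(\tilde c)\,. \label{reduce}
\end{align}
Here $\lambda_\nu=1+t$ for $\nu>3$, which is the value for zero spin. For $N=3$ we have $r=m-1$ and
\begin{align}
Z_n\,dc=\frac{du\,dv}{r!}[\Delta(u)]^{2t}\prod_a[v_a]^{t-1}\prod_{\nu=1}^3[U(z_\nu)]^{\lambda_\nu+t-1}[v_\nu]^{\lambda_\nu-1}\Big[\sum_iv_i\Big]^{e_0}\,. \label{chartA}
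\end{align}

For the second set of coordinates we take $\{x_i\}=\{u_1,\ldots,u_m,z_3\}$ and now define $v_i=1/(w_ip_3(x_i)\Pi'(x_i)^2)$. With $U_\nu=U(z_\nu)$ and $X'=[\Delta(u)]^{-2}\prod_a[v_a]^{-1}$, the same computation gives
\begin{align}
\begin{aligned}
&[H_0]=\frac{X'}{[v_3U_1U_2U_3^2]}\,,\quad[H_1]=\frac{X'}{[U_1U_3]}\,,\quad[H_2]=\frac{X'}{[U_2U_3]}\,,\quad[H_3]=\frac{X'[\sum_iv_i]}{[v_3U_3^2]}\,,\\
&dc=\frac{du\,dv}{m!}\,[\Delta(u)]^{-4}\,[v_3U_1U_2U_3^2]^{-2}\prod_a[v_a]^{-3}\,,
\end{aligned}
\end{align}
where $v_3$ belongs to $z_3$. Therefore
\begin{align}
Z_n\,dc=\frac{du\,dv}{m!}[\Delta(u)]^{2t}\prod_a[v_a]^{t-1}\,[U_1]^{\lambda_1-1}[U_2]^{\lambda_2-1}[U_3]^{\lambda_3+t-1}[v_3]^{\lambda_3-1}\Big[\sum_iv_i\Big]^{e_3}\,. \label{chartB}
\end{align}

\subsection{Differential equations}

We show that the right hand side of \eqref{hankel} obeys the Belavin--Polyakov--Zamolodchikov (BPZ) equations. Suppose first that $e_3=0$. In the variables $w_i$, the density \eqref{chartB} is then a product of powers $[w_a]^{-t-1}$ and $[w_3]^{-\lambda_3-1}$. Integrating with \eqref{fourier}, we obtain
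\begin{align}
F_n\propto[\mu(z_3)]^{\lambda_3}\int du\,[\Delta(u)]^{-2t}\,[U_1]^{\lambda_1-1-t}[U_2]^{\lambda_2-1-t}[U_3]^{-\lambda_3-1-t}\prod_{a=1}^m[\mu(u_a)]^t\,. \label{DF}
\end{align}
This is the Dotsenko--Fateev integral \cite{DF} with $m$ screening operators $V_{1/\beta}$ and labels $(\lambda_1,\lambda_2,-\lambda_3)$. Its neutrality condition is precisely $e_3=0$. Hence the BPZ equations hold on this hyperplane, and by symmetry also on $e_1=0$ and $e_2=0$.

To leave these hyperplanes we count degrees. The equations and the determinants are M\"obius covariant, so we may take $(z_1,z_2,z_3)=(0,1,\infty)$. With $q(y)=y(y-1)$, the equation at $y_j$ is of the form studied in \cite{Kaneko},
\begin{align}
\Big\{q(y_j)\partial_j^2+\big((2-\lambda_1-\lambda_2)y_j-1+\lambda_1\big)\partial_j-t\sum_{k\neq j}\frac{q(y_j)\partial_j-q(y_k)\partial_k}{y_j-y_k}+d(d-\lambda_3)\Big\}F_n=0\,. \label{BPZ}
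\end{align}
Let $\partial_f$ be the derivative with respect to $\mu$ in the direction of a polynomial $f$. Set $f_x(w)=(\mu(w)-\mu(x))/(w-x)$. At $x=y_j$ we have $\partial_j=-\partial_{f_x}$, and $\partial_j^2$ is the second derivative in the direction $f_x\otimes f_x$. The sum over $k$ equals $(n-1)d-\partial_{qf_x'}$. At any zero $x$ of $\mu$ we also have
\begin{align}
xf_x(w)=wf_x(w)-\mu(w)\,,\qquad f_x(w)f_x(w')=\frac{\mu(w')f_x(w)-\mu(w)f_x(w')}{w'-w}\,.
\end{align}
The right hand sides are polynomial in $\mu$ and have degree less than $n$ in $x$. With these substitutions, the $n$ equations \eqref{BPZ} state that a polynomial in $x$ of degree less than $n$ vanishes at $y_1,\ldots,y_n$. Thus they are equivalent to the vanishing of its coefficients.

Each coefficient is an operator $D$ acting on $F_n$. A term of $D$ has $k\leq2$ factors of $\mu$, $k$ derivatives, and a numerical factor of degree at most $2-k$ in $(t,\lambda_\nu)$. The Fourier transform $\hat D$ turns the factors of $\mu$ into derivatives in $c$. It follows that $\hat DZ_n/Z_n$ is a polynomial of degree at most two in $(t,\lambda_\nu)$, with coefficients rational in $c$. It vanishes on three distinct hyperplanes, so it is zero. Thus $F_n$ satisfies \eqref{BPZ} for all parameters, and likewise the antiholomorphic equations.

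For generic parameters a single-valued solution is unique up to a constant, by the following standard argument. The system has rank $2^n$. A basis is given by the blocks in which $y_1,\ldots,y_n$ are fused successively with $z_1$, and each step shifts the label by $\pm t$. Rotations of $y_1,\ldots,y_k$ around $z_1$ act diagonally and distinguish these blocks, so a single-valued solution is a diagonal sum. The exchange of $y_k$ and $y_{k+1}$ mixes the adjacent signs $(+,-)$ and $(-,+)$, and moving $y_n$ around $z_2$ mixes the two values of the last sign. Both act by hypergeometric connection matrices with non-zero entries, so one coefficient determines all the others. We conclude that \eqref{hankel} holds up to a factor independent of $y$.

\subsection{Normalization}

We fix the factor by induction on $m$. We send $y_n\to z_1$ and $y_{n-1}\to z_2$ and compare the terms with the powers $[y-z_\nu]^{(1+t-\lambda_\nu)/2}$. These terms lead when $\mathrm{Re}\,\lambda_1,\mathrm{Re}\,\lambda_2>0$. They correspond to the labels $\lambda'=(\lambda_1+t,\lambda_2+t,\lambda_3)$.

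In Liouville theory, $V_{-1/2\beta}$ shifts $\lambda$ by $t$ with unit coefficient. Its two-point function is $-\pi\tilde\mu\,\gamma(1+t)^2\gamma(-1-2t)$, where $\tilde\mu$ is the coupling of $V_{1/\beta}$ \cite{Teschner}. The DOZZ formula and \eqref{shift} give
\begin{align}
\frac{C_L(\lambda')}{C_L(\lambda)}=-\pi\tilde\mu\,\gamma(1+t)\,\mathcal{B}\,,\qquad\mathcal{B}=\frac{\gamma(\lambda_1)\gamma(\lambda_2)\gamma(1+e_0-t)}{\gamma(1+e_3+t)}\,.
\end{align}
Hence the coefficient in $R_n$ is $\rho\,\mathcal{B}\,R_{n-2}(\lambda')$.

On the other side we need $F_n(p_3\mu')$ with $\mu'$ of degree $n-2$. In the coordinates \eqref{chartA}, the phase $\chi(c(p_3\mu'))$ does not depend on the variables $v_1,v_2$ attached to $z_1,z_2$. We integrate them with \eqref{dirichlet}. This gives the factor $\gamma(\lambda_1)\gamma(\lambda_2)\gamma(1+e_0)/\gamma(1+e_3+t)$ and changes the exponent of the sum to $e_0+\lambda_1+\lambda_2=e_3+t$. The remaining density is exactly \eqref{chartB} for the functional $c(p_3\,\cdot\,)$ and the labels $\lambda'$, with the same variables $v_i$. Since $e_0(\lambda')=e_0-t$, we obtain
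\begin{align}
F_n(p_3\mu';\lambda)=\mathcal{B}\,F_{n-2}(\mu';\lambda')\,.
\end{align}
The two recursions agree, which completes the derivation of \eqref{hankel}.

\subsection{Degenerate labels}
\label{sec:deg}

We now specialize to $t=-1-1/\kappa$ and $\lambda_\nu=(2\ell_\nu+1)(1+t)$. With $L=\ell_1+\ell_2+\ell_3$, the exponents are
\begin{align}
e_0=-1+\frac{L+1}{\kappa}\,,\qquad e_\nu=-\frac{L-2\ell_\nu}{\kappa}\,.
\end{align}
For real $\kappa>L+1$ they are non-positive and add up to $-1+1/\kappa$. By the inequality of arithmetic and geometric means, $Z_n$ is bounded by a sum of terms $[H]^{-1+1/\kappa}$. Each term is locally integrable. Indeed, a Hankel determinant is linear in its last entry, with the next smaller determinant as coefficient. Since $\int_{|x|<K}dx\,[Ax+B]^{-s}\leq\mathrm{const}\cdot[A]^{-s}$ for $0<s<1$, the claim follows by induction on the size. The same bounds hold for nearby parameters. Hence $F_n$ is holomorphic in all parameters at this point, and the limit does not depend on the path.

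We take the limit inside the hyperplane $e_3=(L-2\ell_3)(1+t)$. There the Liouville ratio \eqref{R} is a ratio of residues. These are Dotsenko--Fateev integrals with $L-2\ell_3$ operators $V_\beta$, and with $L-2\ell_3+m$ or $L-2\ell_3$ operators $V_{1/\beta}$ \cite{Teschner}. At the degenerate labels they are the integrals that give the correlators of the Virasoro coset \cite{DF}. Thus \eqref{hankel} applies to both factors in \eqref{ImR}.

\section{Correlator correspondence at higher orders}
\label{sec:corr}

In this section we evaluate $I_m$ for $n\geq N-1$. The next subsection introduces the kernel of the correspondence, subsection \ref{sec:red} contains the reduction, and subsection \ref{sec:coset} relates the result to the coset.

\subsection{A hypergeometric kernel}

For each vertex operator we set $a_i=(1+\la1+\la2+\la3)/2-\la i$ and define
\begin{align}
\mathcal{F}(\xi)=\gamma(a_1)\gamma(a_2)\,[\xi]^{\la1/2}[1-\xi]^{\la2/2}\int d\eta\,[\eta]^{-a_2}[1-\eta]^{-a_1}[\xi-\eta]^{-a_3}\,. \label{CG}
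\end{align}
This is a hypergeometric function of the complex field, see, e.g., \cite{MN}. It arises as the Fourier transform of $K(v,v')=[v]^{a_2-1}[v']^{a_1-1}[v-v']^{a_3-1}$. Applying \eqref{fourier} to each of the three factors, we find
\begin{align}
\gamma(1-a_3)\int dv\,dv'\,K(v,v')\,\chi(\xi_1v+\xi_2v')=[\xi_3]^{-1/2}\prod_{i=1}^3[\xi_i]^{-\la i/2}\;\mathcal{F}(\xi_1/\xi_3) \label{KF}
\end{align}
with $\xi_3=\xi_1+\xi_2$.

Let us abbreviate $\lambda=\la3$. By Euler's integral representation, $\mathcal{F}$ is a single-valued solution of
\begin{align}
\Big\{\partial_\xi\,\xi(\xi-1)\partial_\xi+\frac{(\la1)^2}{4\xi}-\frac{(\la2)^2}{4(\xi-1)}\Big\}\mathcal{F}=\frac{\lambda^2-1}{4}\,\mathcal{F} \label{ode}
\end{align}
and of the same equation in $\bar\xi$. For large $\xi$, the regions $\eta\sim1$ and $\eta\sim\xi$ give the two leading terms, whose coefficients follow from \eqref{dirichlet}. Therefore
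\begin{align}
&\mathcal{F}(\xi)=\gamma(\lambda)\,G_\lambda(\xi)G_\lambda(\bar\xi)+\omega(\lambda)\gamma(-\lambda)\,G_{-\lambda}(\xi)G_{-\lambda}(\bar\xi)\,, \label{asym}\\
&\omega(\lambda)=\prod_{\pm,\pm}\gamma\Big(\frac{1+\lambda\pm\la1\pm\la2}{2}\Big)\,, \label{omega}\\
&G_\lambda(\xi)=\xi^{\frac{\lambda-1}{2}}\Big(1-\frac1\xi\Big)^{\frac{\la2}{2}}{}_2F_1\Big(\frac{1-\lambda+\la2+\la1}{2},\frac{1-\lambda+\la2-\la1}{2};1-\lambda;\frac1\xi\Big)\,. \nonumber
\end{align}
The product in \eqref{omega} has four factors, and $\omega(\lambda)\omega(-\lambda)=1$.

\subsection{Reduction to Liouville theory}
\label{sec:red}

We insert \eqref{hankel} into \eqref{ImR}. Because $t_1+t_2+t_3=-2$, the powers of $\Delta(y)$ combine into $[\Delta(y)]$. This is the Jacobian from the zeros of $\mu_y$ to its coefficients. Thus
\begin{align}
\begin{aligned}
&I_m=(\pi\zeta)^n(\rho_1\rho_2)^m\prod_{\nu<\nu'}[z_{\nu\nu'}]^{-2\alpha_\nu\alpha_{\nu'}}\;J\,,\\
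&J=\int\frac{d\mu}{\vol}\,F^{(1)}_n(\mu)F^{(2)}_n(\mu)\prod_{\nu=1}^N[\mu(z_\nu)]^{-a_{3,\nu}}\,,
\end{aligned} \label{J}
\end{align}
where $\rho_i$ is $\rho$ at $t=t_i$. The condition \eqref{pole} is the scale invariance of $J$. We represent the last factors by \eqref{fourier} and use Parseval's identity, which is justified in appendix \ref{app:conv}. The result is
\begin{align}
J=\mathcal{K}\int\frac{dc}{\vol}\prod_{\nu=1}^Nds_\nu\,[s_\nu]^{a_{3,\nu}-1}\,Z^{(1)}_n(c)\,Z^{(2)}_n\Big(c+\sum_\nu s_\nu\delta_{z_\nu}\Big) \label{parseval}
\end{align}
with $\mathcal{K}=\prod_\nu\gamma(1-a_{3,\nu})/\big(\gamma(1+e_0^{(1)})\gamma(1+e_0^{(2)})\big)$.

We now use the first set of coordinates, with $r=m-(N-1)/2\geq0$. The two functionals in \eqref{parseval} have the same $u_a$ and $v_a$. They differ only in the variables at $z_\nu$, which we call $v_\nu$ and $v'_\nu$. From $s_\nu=(1/v_\nu'-1/v_\nu)/\Pi'(z_\nu)^2$ we get
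\begin{align}
ds_\nu\,[s_\nu]^{a_{3,\nu}-1}=dv'_\nu\,[v_\nu-v'_\nu]^{a_{3,\nu}-1}[v_\nu]^{1-a_{3,\nu}}[v_\nu']^{-1-a_{3,\nu}}[\Pi'(z_\nu)]^{-2a_{3,\nu}}\,.
\end{align}
Together with \eqref{dc} and \eqref{reduce}, this leads to
\begin{align}
\begin{aligned}
J={}&\frac{\mathcal{K}\,[\Delta(z)]}{r!}\int du\,[\Delta(x)]^{-2t_3}\prod_\nu[\Pi'(z_\nu)]^{\la3_\nu+t_3-1}\\
&\times\int\frac{dv\,dv'}{\vol}\prod_a[v_a]^{-t_3-1}\prod_\nu K_\nu(v_\nu,v'_\nu)\;Z^{(1)}_{N-3}(\tilde c)\,Z^{(2)}_{N-3}(\tilde c')\,.
\end{aligned}
\end{align}
Next we invert \eqref{ZF} for the two functions $Z_{N-3}$. This introduces polynomials $\mm1,\mm2$ of degree $N-3$, and we set $\mm3=\mm1+\mm2$. Each $v_a$-integral gives $\gamma(-t_3)[\mm3(u_a)]^{t_3}$. Each integral over $(v_\nu,v'_\nu)$ gives \eqref{KF} with $\xi_i=\mm i(z_\nu)$. The factor $\mathcal{K}$ is used up in these steps.

It remains to identify the $u$-integral. We use $[\Delta(z)]^2=\prod_\nu[p'(z_\nu)]$ and $\la3_\nu-1=-b^2-2b\alpha_\nu$. Including the prefactor in \eqref{J}, the $u$-integral becomes
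\begin{align}
\prod_{\nu<\nu'}[z_{\nu\nu'}]^{-2(\alpha_\nu+b)(\alpha_{\nu'}+b)}\int\frac{du}{r!}\,[\Delta(u)]^{-2b^2}\prod_\nu[U(z_\nu)]^{-2b(\alpha_\nu+b)}\prod_a[\mm3(u_a)]^{b^2}\,.
\end{align}
This is the Coulomb integral of ordinary Liouville theory with coupling $b$ and $r$ screening operators. The fields are $V_{\alpha_\nu+b}(z_\nu)$, together with $V_{-b/2}$ at the zeros of $\mm3$. Its neutrality condition coincides with \eqref{pole}. The constants collect into $(\pi\zeta)^{N-3}M^{r+1}\gamma(-b^2)^r$, so we define $M$ and the cosmological constant $\mu_L$ by
\begin{align}
M=\pi^2\zeta^2\prod_{i=1}^2\frac{\gamma(-2/\kappa_i)}{\gamma(-1/\kappa_i)}\,,\qquad\pi\mu_L=-M\gamma(-b^2)=\frac{M}{b^4\gamma(b^2)}\,. \label{M}
\end{align}

To state the result, let $\mu$ have degree $N-3$, leading coefficient $\mu_*$ and zeros $y_j$. We define
\begin{align}
\Omega_i(\mu)=[\mu_*]^{-(N-2+t_i)/2}\,[\Delta(y)]^{t_i/2}\prod_{j=1}^{N-3}\prod_{\nu=1}^N[y_j-z_\nu]^{-(1+t_i)/2}\;R^{(i)}_{N-3}(y)\,,
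\end{align}
where for $i=3$ the last factor stands for the Liouville correlator
\begin{align}
R^{(3)}_{N-3}(y)=\Big\langle\prod_{j=1}^{N-3}V_{-b/2}(y_j)\prod_{\nu=1}^NV_{\alpha_\nu+b}(z_\nu)\Big\rangle_L\,.
\end{align}
The factors $[\xi_i]^{-\la i/2}$ in \eqref{KF} combine with $F^{(1)}_{N-3}$, $F^{(2)}_{N-3}$ and the $u$-integral to form these functions. We have thus shown that, for every $m\geq(N-1)/2$,
\begin{align}
\begin{aligned}
I_m={}&M(\pi\zeta)^{N-3}[\Delta(z)]\int\frac{d\mm1d\mm2}{\vol}\;\Omega_1(\mm1)\,\Omega_2(\mm2)\;\mathrm{Res}_m\,\Omega_3(\mm3)\\
&\times\prod_{\nu=1}^N[\mm3(z_\nu)]^{-1/2}\,\mathcal{F}_\nu\Big(\frac{\mm1(z_\nu)}{\mm3(z_\nu)}\Big)\,.
\end{aligned} \label{corr}
\end{align}
Here $\mathrm{Res}_m$ is the residue at \eqref{pole}. Apart from this residue, nothing on the right hand side depends on $m$. In particular, the number of integrations is $2N-5$ at all orders. Omitting $\mathrm{Res}_m$ gives our proposal for the full $N$-point function.

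The reduction does not use that $\la1_\nu,\la2_\nu$ are degenerate for $\nu\leq3$. For $N=3$ it therefore also evaluates the even orders of the general three-point function in the theory with a $\mathfrak{d}(2,1;\alpha)$-structure.

\subsection{Relation to the coset}
\label{sec:coset}

We explain why \eqref{corr} without the residue is a coset correlator. This subsection is formal, and no other result depends on it. After the R-symmetry currents are removed, the coset of \cite{CH} becomes $SL(2)_{k_1}\otimes SL(2)_{k_2}/SL(2)_{k_1+k_2}$. Its BRST description has three $SL(2)$ models with levels $k_i=t_i+2$, which add up to $4$. We keep all three interacting.

A gauge invariant vertex operator contracts three primaries of spins $(1+\la i)/2$ with the invariant trilinear kernel $K(x_1-x_3,x_2-x_3)$. By \eqref{KF}, in the $\mu$-basis of \cite{RT} it is proportional to
\begin{align}
\int\prod_{i=1}^3\frac{d\mu_i}{[\mu_i]^{1/2}}\;\delta(\mu_1+\mu_2+\mu_3)\,[\mu_3]^{-1/2}\,\mathcal{F}(-\mu_1/\mu_3)\prod_{i=1}^3\Phi^{(i)}(\mu_i)\,.
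\end{align}
We insert one unit of spectral flow at infinity in each model. According to \cite{Ribault,HS}, the $N$-point function of the $i$-th model is then supported on $\mu_{i,\nu}=\mm i(z_\nu)/p'(z_\nu)$ with $\deg\mm i\leq N-3$. After multiplication by $\prod_\nu[\mu_{i,\nu}]^{-1/2}$, it is proportional to $[\Delta(z)]^{1+t_i/2}\,\Omega_i(\mm i)$.

The three models thus contribute $[\Delta(z)]^2$, the two independent measures contribute $[\Delta(z)]^{-2}$, and the kernels contribute $[\Delta(z)]$. Two delta functions at zero and the factor $\vol$ remain, and we divide by them as the volume of the residual gauge group. The outcome is \eqref{corr} with the full Liouville correlator, up to normalization. Hence one spectral flow sector accounts for all the higher orders once the third model is kept interacting.

\section{Structure constants}
\label{sec:three}

In this section we set $N=3$ and write $\lambda_\nu=\la3_\nu$. The polynomials $\mm i$ are then constants. Fixing $\mm3=1$, the integral in \eqref{corr} becomes
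\begin{align}
\mathcal{W}=\int d\xi\,[\xi]^{1/2\kappa_1}[1-\xi]^{1/2\kappa_2}\prod_{\nu=1}^3\mathcal{F}_\nu(\xi)\,, \label{W}
\end{align}
and \eqref{main} reads $C=M\,C_L\,\mathcal{W}$.

For integer $\kappa_i\geq3$, take $\alpha_\nu=Q/2+iP_\nu$ with real $P_\nu\neq0$. By \eqref{ode}, the integrand near $\xi=0$ is bounded by a multiple of $[\xi]^{-(L+1)/\kappa_1}$ with $L=\sum_\nu\el1_\nu$. This is integrable when $L\leq\kappa_1-2$, which is the fusion rule of the first WZNW model. The point $\xi=1$ is treated in the same way. At infinity the integrand is $O([\xi]^{(b^2-3)/2})$, and $b^2\leq2/3$. Thus \eqref{W} converges absolutely.

\subsection{Residues}

For $m\geq1$, \eqref{corr} states that the residue of $C$ at \eqref{pole} is $I_m$. With \eqref{selberg} it takes the explicit form
\begin{align}
I_m=M^m\,\mathcal{W}\prod_{j=1}^{m-1}\Big(\gamma(-jb^2)\prod_{\nu=1}^3\gamma(\lambda_\nu-jb^2)\Big)\,. \label{res}
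\end{align}

The case $m=0$ is not covered by the reduction, so it tests the formula. The factor $C_L$ is regular at $\sum_\nu\alpha_\nu=Q$. There $\sum_\nu\lambda_\nu=1-b^2$, and \eqref{DOZZ} and \eqref{shift} give
\begin{align}
M\,C_L=\frac{b}{\gamma(\lambda_1)\gamma(\lambda_2)\gamma(\lambda_3)}\,. \label{CL0}
\end{align}
By \eqref{asym}, the integrand of $\mathcal{W}$ contains $\prod_\nu\gamma(\lambda_\nu)\,[\xi]^{-1-b(\sum\alpha_\nu-Q)}$ at large $\xi$. This produces the pole
\begin{align}
\mathcal{W}\simeq\frac{\gamma(\lambda_1)\gamma(\lambda_2)\gamma(\lambda_3)}{b\,(\sum_\nu\alpha_\nu-Q)}\,.
\end{align}
The residue of $C$ is therefore $1=I_0$. We have now shown that \eqref{main} has the residue $I_m$ for all $m\geq0$ and all spins.

The normalization \eqref{M} can be checked independently at $m=1$ with zero spins. Then $R_2^{(i)}$ is a two-point function, and \eqref{ImR} is of the form \eqref{selberg}. We obtain
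\begin{align}
I_1=\pi^2\zeta^2\,\frac{\gamma(-1-2b^2)}{\gamma(-\frac12-b^2)}\prod_{\nu=1}^3\gamma\Big(\frac{1+b^2+\lambda_\nu}{2}\Big)\gamma\Big(\frac{\lambda_\nu-b^2}{2}\Big)\,,\qquad\sum_\nu\lambda_\nu=1+b^2\,.
\end{align}
By the duplication formula $\gamma(2x)=2^{4x-1}\gamma(x)\gamma(x+\frac12)$, its residue at $\lambda_3=b^2$ is $M\gamma(-b^2)\,\omega(b^2)$. The same residue of $M\mathcal{W}$ comes from the first terms of $\mathcal{F}_1,\mathcal{F}_2$ and the second term of $\mathcal{F}_3$ in \eqref{asym}.

\subsection{Reflection relation}

The reflection $\alpha\to Q-\alpha$ changes the sign of $\lambda$. It acts on $\alpha+b$ as the ordinary Liouville reflection, and \eqref{asym} gives $\mathcal{F}|_\lambda=\omega(\lambda)\,\mathcal{F}|_{-\lambda}$. Hence
\begin{align}
&C(\alpha_1,\alpha_2,\alpha_3)=\mathcal{R}(\lambda_1)\,C(Q-\alpha_1,\alpha_2,\alpha_3)\,,\\
&\mathcal{R}(\lambda)=-\Big(\frac{M}{b^4}\Big)^{\lambda/b^2}\frac{\Gamma(1-\lambda)\Gamma(1-\lambda/b^2)}{\Gamma(1+\lambda)\Gamma(1+\lambda/b^2)}\prod_{\pm,\pm}\gamma\Big(\frac12\Big(1+\lambda\pm\frac{2\el1+1}{\kappa_1}\pm\frac{2\el2+1}{\kappa_2}\Big)\Big)\,. \nonumber
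\end{align}
Reflection amplitudes of the three-boson theory are known \cite{BFL}. The point here is that the full three-point function has this symmetry, although the set of poles \eqref{pole} does not.

The amplitude is a phase for real $P$. It has a zero and a pole at $\lambda=\pm(1+\la1+\la2)$, where the weight is
\begin{align}
h=\frac{\kappa_2\el1+\kappa_1\el2+(\el1-\el2)^2}{\kappa_1+\kappa_2}\,.
\end{align}
This is the BPS bound of the large $\mathcal{N}=4$ algebra \cite{GPTV}.

\subsection{Two-point function}

Finally we let the third operator tend to the identity. We take it to have zero spins and $\alpha_3=\epsilon\to0^+$. The other two operators have equal spins and real $P_1,P_2\neq0$. In the limit, $\omega(\lambda_3)$ vanishes and the series in $G_{\lambda_3}$ reduces to one. Thus
\begin{align}
\mathcal{F}_3\to\gamma(1-b^2)\,[\xi]^{-1/2\kappa_1}[1-\xi]^{-1/2\kappa_2}\,,
\end{align}
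which cancels the weight in \eqref{W}. We are left with $\int d\xi\,\mathcal{F}_1\mathcal{F}_2$, regulated by $[\xi]^{-b\epsilon}$ at infinity, while $C_L$ stays finite.

The operator in \eqref{ode} is symmetric with respect to $d\xi$. The boundary terms at $\xi=0,1$ vanish because $|\la1|,|\la2|<1$, and the oscillating terms at infinity are removed by the regulator. Hence the integral vanishes for $P_1\neq\pm P_2$, as in the orthogonality relations of \cite{MN}. Near $P_1+P_2=0$, the large $\xi$ region gives
\begin{align}
\mathcal{W}\simeq\frac{\gamma(\lambda_1)\gamma(\lambda_2)\gamma(\lambda_3)}{b}\Big(\frac1{\epsilon+i(P_1+P_2)}+\frac1{\epsilon-i(P_1+P_2)}\Big)\,.
\end{align}
Combining this with \eqref{CL0} and the reflection relation, we arrive at
\begin{align}
\lim_{\epsilon\to0^+}C=2\pi\big(\delta(P_1+P_2)+\mathcal{R}(\lambda_1)\,\delta(P_1-P_2)\big)\,.
\end{align}
The vanishing for $P_1\neq\pm P_2$ is required by conformal invariance. It tests \eqref{main} at momenta that lie on none of the poles \eqref{pole}.

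\appendix

\section{Standard formulas}
\label{app:formulas}

The Fourier transform with kernel $\chi$ is unitary for the measure $dx$. We have $\gamma(x)\gamma(1-x)=1$ and
\begin{align}
\int dw\,[w]^{a-1}\chi(w\xi)=\gamma(a)\,[\xi]^{-a}\,. \label{fourier}
\end{align}
For $\mathrm{Re}\,A_i>0$, $\mathrm{Re}\,e>-1$ and $\mathrm{Re}\,(e+\sum_iA_i)<0$,
\begin{align}
\int\prod_idv_i\,[v_i]^{A_i-1}\Big[V+\sum_iv_i\Big]^e=\frac{\gamma(1+e)\prod_i\gamma(A_i)}{\gamma(1+e+\sum_iA_i)}\,[V]^{e+\sum_iA_i}\,. \label{dirichlet}
\end{align}
For three points at unit distances and $\sum_\nu A_\nu=1-2(r-1)g$, the complex Selberg integral \cite{DF} is
\begin{align}
\int\frac{du}{r!}\,[\Delta(u)]^{2g}\prod_{\nu=1}^3[U(z_\nu)]^{A_\nu-1}=\prod_{j=0}^{r-1}\frac{\gamma((j+1)g)}{\gamma(g)}\prod_{\nu=1}^3\gamma(A_\nu+jg)\,. \label{selberg}
\end{align}
It converges when $g$ and all $A_\nu$ are positive.

With $\hat Q=b+b^{-1}$ and $\hat\alpha=\sum_\nu\hat\alpha_\nu$, the DOZZ formula is
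\begin{align}
C_L(\hat\alpha_1,\hat\alpha_2,\hat\alpha_3)=\big(\pi\mu_L\gamma(b^2)b^{2-2b^2}\big)^{(\hat Q-\hat\alpha)/b}\,\frac{\Upsilon'(0)}{\Upsilon(\hat\alpha-\hat Q)}\prod_{\nu=1}^3\frac{\Upsilon(2\hat\alpha_\nu)}{\Upsilon(\hat\alpha-2\hat\alpha_\nu)}\,. \label{DOZZ}
\end{align}
Here $\Upsilon(x)=\Upsilon(\hat Q-x)$, $\Upsilon'(0)=\Upsilon(b)$ and
\begin{align}
\Upsilon(x+b^{\pm1})=\gamma(b^{\pm1}x)\,b^{\pm(1-2b^{\pm1}x)}\,\Upsilon(x)\,. \label{shift}
\end{align}
The formula is invariant under $b\to1/b$ if $\pi\tilde\mu\,\gamma(b^{-2})=(\pi\mu_L\gamma(b^2))^{1/b^2}$. A Liouville correlator has a pole when its momenta add up to $\hat Q-rb$. The residue is $(-\pi\mu_L)^r/r!$ times the free correlator with $r$ insertions of $\int du\,V_b(u)$ \cite{ZZ}.

\section{Domains of convergence}
\label{app:conv}

The integral \eqref{DF} converges absolutely for small negative $t$ and $(\lambda_1,\lambda_2,\lambda_3)$ near $(\frac14,\frac14,-\frac12)$ on $e_3=0$. The integral over $v_1,v_2$ in the normalization step converges in the same region.

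For \eqref{parseval}, we consider both Virasoro factors near
\begin{align}
t=-1+\frac1{2n}\,,\qquad\lambda_1=\lambda_2=\lambda_3=-\frac12+\frac1{6n}\,.
\end{align}
At this point $Z_n$ has degree $-(n+1)/2$. Its square is $Z_n$ with the parameters $t'=2t+2=1/n$ and $\lambda'_\nu=2\lambda_\nu+1=1/3n$, for which $e_0'=-1/2$. By \eqref{chartA}, $\int dc\,Z_n^2/\vol$ is then the product of convergent integrals of the types \eqref{dirichlet} and \eqref{selberg}. Thus $Z_n$ is square integrable on projective space.

The Fourier transform is unitary on homogeneous functions of this degree. Hence $F_n$ is square integrable as well, and Parseval's identity holds for imaginary $a_{3,\nu}$. Integrability of power singularities is an open condition, so $Z_n$ and $F_n$ lie in $L^{2+\delta}$ for nearby parameters and some $\delta>0$. For small positive $\mathrm{Re}\,a_{3,\nu}$, the kernels $[s_\nu]^{a_{3,\nu}-1}$ are locally integrable, and H\"older's inequality shows that both \eqref{J} and \eqref{parseval} converge absolutely. They are analytic and have the same boundary values, so they are equal. The physical parameters are reached by meromorphic continuation from this domain.

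\end{document}
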